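# FINITE-AMPLITUDE LONG WAVES IN THE BÉNARD-MARANGONI PHENOMENON: EVOLUTION EQUATIONS AND THEIR VALIDITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system of evolution equations is obtained for long waves of arbitrary amplitude on a Bénard-Marangoni layer with a stress-free bottom. It includes dissipation and dispersion, and its small-amplitude limit is a corrected form of the dissipative Boussinesq system. For heating from above, $M=-12$ is shown to be the exact linear stability threshold, for all wave numbers and all Prandtl, Reynolds and Bond numbers. The system is then proved to approximate the full free-boundary problem on the nonlinear time scale, with error bounds that are uniform up to the threshold. The Boussinesq, Burgers, Korteweg-de Vries (KdV) and KdV-Burgers descriptions follow as particular cases.

## I. INTRODUCTION

Long surface waves on a liquid layer heated from above have been studied mostly by weakly nonlinear expansions. For a stress-free conducting bottom and a fixed heat flux at the surface, linear theory gives a long-wave oscillatory instability [2], which in the absence of buoyancy sets in at the Marangoni number $M=-12$. Near this value, Garazo and Velarde derived a dissipative KdV equation [3], later extended to two horizontal dimensions [4]. Kraenkel, Kurcbart, Pereira and Manna [1] allowed for both directions of propagation and obtained a dissipative Boussinesq system, from which the Burgers and KdV equations descend. These equations are formal, and they assume a small amplitude.

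Rigorous work on thermocapillary free surfaces has dealt with existence and linearized problems [5], and with travelling waves [6]. Long-wave limits of the free-surface Navier-Stokes equations have been justified for isothermal films, by Bresch and Noble [7], Ueno and Iguchi [8] and, for large capillary deformations, Yu [9]. The estimates of Ref. [8] require the flow to be far below its instability threshold, and the KdV-Burgers regime is explicitly left open there. The difficulty is that the second-order damping disappears at the threshold. We know of no error estimate for the Bénard-Marangoni wave equations in any regime.

In this paper we remove the restriction to small amplitudes and prove such an estimate. Section III gives a fully nonlinear system, in which the threshold becomes the local condition $Mh^2=-12$, with $h$ the depth. Its small-amplitude limit corrects two terms of Ref. [1]. Section IV shows that no mode of any wavelength becomes unstable before this threshold is reached. Section V contains the main result: exact solutions follow the system for times of order $1/\epsilon\delta$, where $\epsilon$ is the amplitude and $\delta$ the ratio of depth to wavelength. This holds over the whole range $\delta^2\le\epsilon\le1$, and the threshold is included.

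The proof treats the exact evolution over a fixed time as if it were a difference scheme. It borrows Strang's argument that high-order consistency and linear stability imply convergence [10], and the approach of Lax and Nirenberg to stability with variable coefficients [11].

## II. BASIC EQUATIONS AND BOUNDARY CONDITIONS

The physical problem is that of Ref. [1]. The fluid occupies $0<z<h(x,t)$, $x\in\mathbb R$. Lengths are measured in units of the rest depth $d$, and velocities in units of $\sqrt{gd}$. In terms of the Reynolds, Prandtl, Bond and Marangoni numbers $R,\sigma,B,M$, put

$$\nu=\frac1R,\qquad \kappa=\frac1{\sigma R},\qquad \beta=\frac1B,\qquad m=M\nu\kappa,\qquad c^2=1-m .$$

The velocity is $\mathbf v=(U,W)$, the excess pressure is $h-z+p$, and the temperature is $1-z+\theta$. With $\Sigma=-pI+\nu(\nabla\mathbf v+\nabla\mathbf v^{T})$, the equations are

$$\nabla\cdot\mathbf v=0,\qquad \dot{\mathbf v}+(h_x,0)=\nabla\cdot\Sigma,\qquad \dot\theta-W=\kappa\nabla^2\theta, \tag{1}$$

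where the dot is the convective derivative.

Let $q=\int_0^hU\,dz$ be the flux, $u=q/h$ the mean velocity, and $N=(1+h_x^2)^{1/2}$. The surface tension is $\tau=\tau_h-m\theta$, with $\tau_h=\beta+m(h-1)$. On $z=h$,

$$h_t+q_x=0,\qquad \Sigma\begin{pmatrix}-h_x\\1\end{pmatrix}=\partial_x\left[\frac\tau N\begin{pmatrix}1\\h_x\end{pmatrix}\right],\qquad \theta_z-h_x\theta_x=1-N, \tag{2}$$

and on $z=0$,

$$W=U_z=\theta=0 . \tag{3}$$

Integrating the horizontal momentum equation over the depth gives $q_t+F_x=0$, with $F=\int_0^h(U^2-\Sigma_{xx})\,dz+h^2/2-\tau/N$. We use $\Sigma_{xx}=\Sigma_{zz}+4\nu U_x$, and compute $\int\Sigma_{zz}\,dz$ from the first moment of the vertical momentum equation. This yields the exact formula

$$F=\frac{h^2}2-\frac\tau N-h\Big(\frac{\tau h_x}N\Big)_x+\int_0^h\big(U^2-4\nu U_x+z\dot W\big)dz-\partial_x\!\int_0^h z\Sigma_{xz}\,dz . \tag{4}$$

## III. PERTURBATIVE SOLUTION: EVOLUTION EQUATIONS

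We expand in the number of horizontal derivatives only. A term of order $j$ is a product of $x$-derivatives of $h$ and $q$, of total order $j$, with a coefficient that is smooth in $(h,q)$ and polynomial in $\zeta=z/h$. We write

$$U=u+\sum_{j\ge1}U_j,\qquad W=-\partial_x\!\int_0^zU\,dz,\qquad \theta=\sum_{j\ge1}\theta_j,\qquad p=\sum_{j\ge1}p_j,$$

with $\int_0^hU_j\,dz=0$. Time derivatives are eliminated by means of

$$h_t+q_x=0,\qquad q_t+\sum_{j\ge1}G_j=0 . \tag{5}$$

Suppose the orders below $j$ are known. The horizontal momentum equation then prescribes $\nu U_{jzz}+G_j/h$, and the tangential stress conditions prescribe $U_{jz}$ at both boundaries. Solvability fixes $G_j$, and the zero mean fixes $U_j$. The heat equation prescribes $\theta_{jzz}$, with $\theta_j(0)=0$ and $\theta_{jz}(h)$ known. The vertical momentum equation and the normal stress prescribe $p_{jz}$ and $p_j(h)$. The expansion therefore exists to all orders, and $\sum G_j$ is the expansion of $F_x$.

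Let $D=\partial_t+u\partial_x$, so that $Dh=-hu_x$. At first order,

$$W_1=-zu_x,\qquad U_1=\frac{mh_x}{\nu h}\Big(\frac{z^2}2-\frac{h^2}6\Big),\qquad \theta_1=\frac{h^3u_x}\kappa\Big(\frac{\zeta^3}6-\frac\zeta2\Big). \tag{6}$$

To leading order $\dot\zeta=0$. Hence $\kappa\theta_{2zz}=\kappa^{-1}D(h^3u_x)(\zeta^3/6-\zeta/2)-W_2$, with $\theta_{2z}(h)=-h_x^2/2$. Multiplying by $z$ and integrating gives

$$\theta_2(h)=-\frac{hh_x^2}2+\frac M{45}(h^4h_x)_x+\frac2{15\kappa^2}h^2D(h^3u_x). \tag{7}$$

Through second order, the integrals in Eq. (4) are

$$\int U^2=hu^2+\frac{mM}{45\sigma}h^3h_x^2,\qquad \int U_x=hu_x-\frac m{3\nu}hh_x^2,$$

$$\int z\dot W=\frac{h^2}3D^2h,\qquad \int z\Sigma_{xz}=\frac m3h^2h_x .$$

Collecting terms, we arrive at

$$h_t+(hu)_x=0,\qquad (hu)_t+\Big[hu^2+\frac{h^2}2-mh-\alpha(h)\,hu_x+\Pi\Big]_x=0, \tag{8}$$

where $\alpha(h)=\nu(4+Mh^2/3)$ and

$$\begin{aligned}\Pi={}&\frac{h^2}3D^2h+\frac{2M\sigma}{15}h^2D(h^3u_x)-\tau_h\Big(hh_{xx}-\frac{h_x^2}2\Big)\\&-\frac m6\big(2h^2h_{xx}+5hh_x^2\big)+\frac{mM}{45}\Big[(h^4h_x)_x+\frac{h^3h_x^2}\sigma\Big].\end{aligned} \tag{9}$$

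For $M=0$ these are the capillary Serre-Green-Naghdi equations [12], with the extensional viscosity of a free film [13]. For $M<0$ the effective viscosity changes sign where $Mh^2=-12$. A high enough crest is thus antidissipative even when the layer at rest is stable.

Now put $X=\delta x$, $T=\delta t$, $h=1+\epsilon\eta$, $u=\epsilon\tilde u$ and $\alpha_1=\alpha(1)$. Up to $O(\epsilon^2+\epsilon\delta+\delta^3)$, Eqs. (8) become

$$\begin{aligned}&\tilde u_T+c^2\eta_X+\epsilon(\tilde u\tilde u_X+m\eta\eta_X)-\delta\alpha_1\tilde u_{XX}+\delta^2\Lambda\eta_{XTT}=0,\\&\eta_T+\tilde u_X+\epsilon(\tilde u\eta)_X=0,\end{aligned} \tag{10}$$

with

$$c^2\Lambda=\frac13-\beta-\frac{2m}3+\frac{mM}{45}-\frac2{15}M\sigma c^2 . \tag{11}$$

This is the system of Ref. [1] with two changes. The term $\epsilon m\eta\eta_X$ is absent from Eq. (15a) there, although it is of the same order as $\epsilon\tilde u\tilde u_X$. Also, Eq. (16) there agrees with Eq. (11) only after the sign of its last term is reversed. That term vanishes at $M=-12$.

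For waves moving to the right, take

$$q=\epsilon\Big[c\eta+\frac\epsilon2\Big(c+\frac1{2c}\Big)\eta^2-\frac{\delta\alpha_1}2\eta_X+\frac{\delta^2c\Lambda}2\eta_{XX}\Big].$$

Mass conservation is then the KdV-Burgers equation

$$\eta_T+c\eta_X+\epsilon\Big(c+\frac1{2c}\Big)\eta\eta_X-\frac{\delta\alpha_1}2\eta_{XX}+\frac{\delta^2c\Lambda}2\eta_{XXX}=0, \tag{12}$$

and substitution shows that the momentum equation holds up to the relative order $\epsilon^2+\epsilon\delta+\delta^2\alpha_1^2+\delta^3$.

## IV. THE LINEAR STABILITY THRESHOLD

A long-wave theory can hold for long times only if shorter waves do not grow. We therefore study modes $e^{ikx+\lambda t}$ of the full problem.

**Theorem 1.** *Consider a layer at rest of depth $h$, with $\tau_h>0$ and arbitrary $\sigma,R>0$. If $-12\le Mh^2\le0$, every mode with $k\ne0$ has $\operatorname{Re}\lambda<0$, and the two long surface waves have $\operatorname{Re}\lambda\le-\mathrm{const}\cdot k^4$. If $Mh^2<-12$, these two waves grow for small $k$.*

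*Proof.* Take $h$ and $h^2/\nu$ as units of length and time, and put $\mu=-Mh^2$. Gravity and capillarity enter only through a number $\Gamma>0$, which is $k^2$ times the restoring coefficient in the normal stress. Define

$$y_\lambda(z)=\frac{\sinh(z\sqrt{k^2+\lambda})}{\sinh\sqrt{k^2+\lambda}},\qquad K=k\coth k,\qquad S=\sqrt{k^2+\sigma\lambda}\,\coth\sqrt{k^2+\sigma\lambda}.$$

With $\ell_n=n^2\pi^2+k^2$ and $b_n=2n^2\pi^2$, the sine series of $y_\lambda$ gives

$$\begin{aligned}E(\lambda)&\equiv\int_0^1y_0y_\lambda\,dz=\sum_{n\ge1}\frac{b_n}{\ell_n(\ell_n+\lambda)},\\ J&\equiv\int_0^1y_{\sigma\lambda}\frac{y_0-y_\lambda}\lambda\,dz=\sum_{n\ge1}\frac{b_n}{\ell_n(\ell_n+\lambda)(\ell_n+\sigma\lambda)}.\end{aligned} \tag{13}$$

Green's identity gives $\partial_zy_\lambda(1)=K+\lambda E(\lambda)$. In particular, $S=K+\sigma\lambda E(\sigma\lambda)$.

Let $\eta$ be the surface amplitude. The vorticity equation, Eq. (3) and the kinematic condition imply

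$$W=\lambda\eta\,y_0+\phi\,\frac{y_\lambda-y_0}\lambda$$

for some constant $\phi$, the quotient being read as a limit at $\lambda=0$. The heat equation gives $\theta(1)=(\sigma/S)\int Wy_{\sigma\lambda}\,dz$. The pressure perturbation, hydrostatic part included, is $(W_{zzz}-k^2W_z-\lambda W_z)/k^2$. The tangential condition is $W_{zz}+k^2W=-(\mu/\sigma)k^2(\eta-\theta)$. The two stress conditions thus become

$$Y\phi=-k^2\Big(2\lambda S+\frac{\mu K}\sigma\Big)\eta,\qquad V\phi=\big[K\lambda(\lambda+2k^2)+\Gamma\big]\eta, \tag{14}$$

where $Y=S+\mu k^2J$ and $V=K-2k^2E(\lambda)$. Wherever $Y\neq0$, a nontrivial mode requires

$$\Delta(\lambda)\equiv K\lambda(\lambda+2k^2)+\Gamma+k^2\frac VY\Big(2\lambda S+\frac{\mu K}\sigma\Big)=0 . \tag{15}$$

Assume $0\le\mu\le12$. Let $E_0,J_0$ be the values of $E,J$ at $\lambda=0$, and put $\xi=12k^2J_0/K$. We need the three bounds

$$2k^2E_0\le K,\qquad \xi\le\frac6{\pi^2},\qquad \frac{3E_0}K\le1-\frac54\xi . \tag{16}$$

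The first follows from $2k^2E_0=K-k^2/\sinh^2k$. The second follows from the first and $J_0\le E_0/\pi^2$. For the third, note that $K=1+\sum2k^2/\ell_n\ge1+k^2E_0$. As a function of $k^2$, $E_0$ is convex, has derivative $-2J_0$, and equals $1/3$ at $k=0$. Hence $1-3E_0\ge6k^2J_0$, and

$$K-3E_0\ge(\pi^2+6)k^2J_0\ge\tfrac54\xi K .$$

For $\operatorname{Re}\lambda\ge0$ we have $\operatorname{Re}S\ge K$ and $|J|\le J_0$. Thus $|Y/S-1|\le\xi<1$, and $Y\ne0$.

Now take $\lambda=i\omega$ with $\omega>0$. Each factor $1/(\ell_n+i\omega)$ has the form $\ell_n^{-1}e^{-i\varphi}\cos\varphi$, with $0\le\varphi<\pi/2$. Using $\cos\varphi\cos\varphi'\cos(\varphi+\varphi')\ge-1/8$ in the series for $J$, we obtain

$$0\le\operatorname{Re}V\le K,\qquad 0\le\operatorname{Im}V\le\frac K2,\qquad \operatorname{Re}Y\ge K\Big(1-\frac\xi8\Big),\qquad \operatorname{Im}Y\le\sigma\omega E_0 .$$

Moreover, $|Y/S-1|\le\xi$ gives $\operatorname{Re}(S/Y)\ge1-\xi$ and $|\operatorname{Im}(S/Y)|\le\xi/(1-\xi^2)\le8\xi/5$. From Eq. (15),

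$$\frac1{k^2}\operatorname{Re}\frac\Delta\lambda=2K+2\operatorname{Re}\frac{VS}Y+\frac{\mu K}{\sigma\omega}\operatorname{Im}\frac VY .$$

The second term on the right is at least $2(1-\xi)\operatorname{Re}V-\frac85\xi K$. The third is at least

$$-\frac{12E_0\operatorname{Re}V}{K(1-\xi/8)^2}\ge-4\,\frac{1-5\xi/4}{1-\xi/4}\operatorname{Re}V\ge-4(1-\xi)\operatorname{Re}V .$$

Since $\operatorname{Re}V\le K$, the sum is at least $2\xi K/5$. That is,

$$\operatorname{Re}\frac{\Delta(i\omega)}{i\omega}\ge\frac{24}5k^4J_0 . \tag{17}$$

Write $\Delta/\lambda=K\lambda+\Delta(0)/\lambda+\Delta_1(\lambda)$, and note that $\Delta(0)>0$. The function $\Delta_1$ is bounded and analytic for $\operatorname{Re}\lambda\ge0$. On the imaginary axis its real part obeys the bound (17), so by the Phragmén-Lindelöf principle it does so in the whole half-plane. A root of $\Delta$ satisfies

$$\Big(K+\frac{\Delta(0)}{|\lambda|^2}\Big)\operatorname{Re}\lambda=-\operatorname{Re}\Delta_1(\lambda), \tag{18}$$

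which is impossible if $\operatorname{Re}\lambda\ge0$.

Finally, near $\lambda=k=0$ and for any $\mu$, we have $\Delta_1=k^2[4-\mu/3+O(|\lambda|+k^2)]$ and $\partial_\lambda\Delta_1=O(k^2)$. For the two long waves, the bracket in Eq. (18) tends to 2. This proves growth for $\mu>12$. For $0\le\mu\le12$, Eq. (17) gives $\operatorname{Re}\Delta_1(\lambda)\ge\frac{24}5k^4J_0-Ck^2|\operatorname{Re}\lambda|$, and Eq. (18) yields the $k^4$ bound. ∎

The real part of each long-wave branch is even in $k$. In the original units, therefore,

$$\operatorname{Re}\lambda_\pm=-k^2\Big[\frac{\alpha(h)}2+k^2\gamma_\pm(M,h,k)\Big], \tag{19}$$

where $\gamma_\pm$ is smooth, and is positive at $k=0$ whenever $\alpha(h)=0$.

## V. VALIDITY OF THE EVOLUTION EQUATIONS

Fix $R,\sigma,B>0$ and $T_0>0$. We consider families, indexed by $\delta\to0$, with

$$-12\le M\le0,\qquad \delta^2\le\epsilon\le1,\qquad \delta^3\le\rho\le\epsilon\delta .$$

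For functions of $(X,T)$, we write $f=O(\rho)$ if each derivative $\partial_X^i\partial_T^jf$ has $L^2(dX)$ norm at most $C_{ij}\rho$ for $0\le T\le T_0/\epsilon$. Constants are independent of $\delta,\epsilon,\rho$ and $M$. A *long wave of accuracy $\rho$* is a family $(h,u)$ such that:

(i) $(h-1,u)=O(\epsilon)$;

(ii) $h$ and $\tau_h$ are bounded below by a positive constant, and $12+Mh^2\ge-C\sqrt{\epsilon\delta}$;

(iii) Eqs. (8), written in the variables $X,T$, hold up to $O(\epsilon\rho)$.

Condition (ii) is automatic for small $\delta$ if $\epsilon\le\delta$, even at $M=-12$. We show below that long waves of accuracy $\delta^3$ exist for arbitrary smooth initial profiles.

The *reference state* is the flow given by the expansion of Sec. III, through order six, evaluated on the initial values of $(h,q)$. Distances between initial states are measured in the Sobolev space $\mathbb X$ of the Appendix.

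**Theorem 2.** *Let $(h,u)$ be a long wave of accuracy $\rho$, and let $\delta$ be small enough. For every initial state at a distance $d_0\le\epsilon\delta^2$ from the reference state, Eqs. (1)–(3) have a strong solution for $0\le t\le T_0/\epsilon\delta$. Its depth and mean velocity satisfy*

$$\sup_x\big(|h^{\rm ex}-h|+|u^{\rm ex}-u|\big)\le C\big[d_0+\epsilon\rho\,(1+\delta t)\big]. \tag{20}$$

The proof occupies the next three subsections.

### A. An accurate approximate solution

Truncate Eqs. (5) at $j=6$. Eliminating the time derivatives from $\Pi$, and adding $G_4,G_5,G_6$, changes the residual by $O(\epsilon\delta^3)$. Condition (iii) is thus equivalent to the same condition for the truncated system.

Introduce the Riemann invariants $r=(r_+,r_-)$ by

$$\epsilon r_\pm=u\pm\int_1^h\frac{\sqrt{s-m}}s\,ds .$$

The truncated system takes the form

$$\mathcal N[r]\equiv r_T+\mathsf D(\epsilon r)r_X-\delta\mathsf Br_{XX}+\delta^2\mathsf Cr_{XXX}+\epsilon\delta\,Q[r]=0, \tag{21}$$

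where

$$\mathsf D=\operatorname{diag}\big(u\pm\sqrt{h-m}\big),\qquad \mathsf B=\frac{\alpha_1}2\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad \mathsf C=\frac{c\Lambda}2\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.$$

Here $Q$ is a smooth differential expression in $X$, with $Q[0]=0$ and with bounds uniform in the parameters. It absorbs the linear terms of higher order because $\delta^3\le\epsilon\delta$.

We symmetrize the dispersion by a near-identity transformation, in the spirit of Ref. [14]. Let $\mathsf C_0$ be the diagonal part of $\mathsf C$, and put

$$\mathcal T=1+\delta^2\mathsf E\,\partial_X^2,\qquad \mathsf E=\frac\Lambda4\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

Then $[\mathsf D(0),\mathsf E]=\mathsf C_0-\mathsf C$. Given $\mathcal N[r]=f=O(\rho)$, solve

$$y_T+\mathsf D(\epsilon r)y_X+\epsilon(y\cdot\nabla\mathsf D)r_X-\delta\mathsf By_{XX}+\delta^2\mathsf C_0y_{XXX}=-f,\qquad y|_{T=0}=0 . \tag{22}$$

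The matrices $\mathsf D,\mathsf B,\mathsf C_0$ are symmetric, and $\mathsf B\ge0$. Integration by parts gives $\frac d{dT}\|y\|_{H^i}\le C\epsilon\|y\|_{H^i}+\|f\|_{H^i}$. Hence $y=O(\rho(1+T))$, time derivatives being controlled by the equation. In particular $y=O(\rho/\epsilon)$. The commutator identity now gives

$$\mathcal N[r+\mathcal Ty]=(1-\mathcal T)f+O\Big((\epsilon\delta+\delta^3)\frac\rho\epsilon+\frac{\rho^2}\epsilon\Big)=O(\delta\rho).$$

Five such corrections reduce the residual to $O(\delta^6)$. They leave the initial values unchanged and alter $(h,u)$ by $O(\epsilon\rho(1+T))$, so (i) and (ii) persist. It suffices to compare the exact solution with the corrected pair, which we again call $(h,u)$.

Insert this pair in the expansion of Sec. III, truncated at order six. The residuals in Eqs. (1)–(3) are of order seven, or else linear in the residual of the truncated system and its derivatives. Passing from $L^2(dX)$ to $L^2(dx)$ costs a factor $\delta^{-1/2}$. On any time interval of fixed length, and in any Sobolev norm, therefore,

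$$\|\text{residual}\|\le C\epsilon\delta^{13/2}\le C\epsilon^2\delta^4 . \tag{23}$$

The same construction provides long waves with given initial data $r^0\in H^\infty$. Solve

$$y_T+\mathsf D(\epsilon y)y_X-\delta\mathsf By_{XX}+\delta^2\mathsf C_0y_{XXX}=0,\qquad y|_{T=0}=(1-\delta^2\mathsf E\partial_X^2)r^0 .$$

The energy estimate for symmetric hyperbolic systems applies unchanged, and gives $y=O(1)$ for some $T_0>0$. The function $r=\mathcal Ty+\delta^4\mathsf E^2\partial_X^4r^0$ has the value $r^0$ at $T=0$ and the residual $O(\epsilon\delta)$. Two corrections give accuracy $\delta^3$. The depth changes by at most $CT_0$. Hence (ii) holds for small $T_0$ whenever $h$, $\tau_h$ and $12+Mh^2$ are initially bounded below by a positive constant.

### B. The evolution of the error over a fixed time

Let $\eta=h^{\rm ex}-h$. Following Beale [15], map the fluid to the strip $0<\zeta<1$ by

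$$z=Z\equiv\zeta h+\mathcal E\eta,\qquad \widehat{\mathcal E\eta}=\zeta e^{-(1-\zeta)\langle k\rangle}\hat\eta,\qquad \langle k\rangle=(1+k^2)^{1/2}.$$

We describe the velocity by its stream function $\psi$, with $\psi=0$ on the bottom. The error is $\mathbf e=(\eta,\psi',\theta')$, together with a pressure error $p'$.

On an interval $[t_n,t_n+t_0]$, the error solves

$$\mathcal L(\mathbf e,p')=\big(-\text{residual}-\mathcal Q(\mathbf e,p'),\ \mathbf e(t_n)\big).$$

Here $\mathcal L:\mathbb E\to\mathbb F\times\mathbb X$ is the linearization at the approximate solution, paired with the initial value, and $\mathcal Q$ is the remainder. The Appendix defines the spaces and proves that $\mathcal Q$ is quadratically small.

Let $a=(M,h,q)$ label a uniform flow, and let $L(a,k)$ be the corresponding operator on the Fourier mode $k$. The Appendix also shows that $L(a,k)$ has a uniformly bounded inverse. We denote by $\Phi_t(a,k)$ the solution operator of the homogeneous problem.

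Call $P(a,k)$ a *symbol* if it is smooth and all $\partial_a^iP$ and $\partial_a^i\partial_kP$ are bounded uniformly in $k$, in the operator norms of the mode $k$. Thus $L$, $L^{-1}$ and $\Phi_t$ are symbols. With $a(x)$ the values of the approximate solution at time $t_n$, define

$$\mathrm{Op}(P)f=\int e^{ikx}P(a(x),k)\hat f(k)\,\frac{dk}{2\pi}.$$

The operator norm of $\mathrm{Op}(P)$ is bounded by finitely many $a$-derivatives of $P$, and

$$\mathrm{Op}(P)\mathrm{Op}(P')=\mathrm{Op}(PP')+O(\epsilon\delta). \tag{24}$$

To see this, cut $P$ off in $a$ and expand it in a Fourier series in $a$. Then $\mathrm{Op}(P)=\sum_jb_j(x)P_j(-i\partial_x)$, with rapidly decreasing multipliers $P_j$. Each $b_j$ is a constant plus a function of $\delta x$ that is $O(\epsilon)$, with bounds polynomial in $j$. The norms of the modes $k$ and $k+l$ differ by at most a factor $C\langle l\rangle^{n_0}$, for a fixed $n_0$. Multiplication by $b_j$ is therefore bounded. Its commutator with a multiplier is controlled by $\int|l|\langle l\rangle^{2n_0}|\hat b_j(l)|\,dl=O(\epsilon\delta)$, which proves Eq. (24).

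The same argument gives $\mathrm{Op}(P)^*=\mathrm{Op}(\bar P)+O(\epsilon\delta)$ for scalar symbols on $L^2$. It also shows that replacing $t_n$ by $t_n+t_0$ changes $\mathrm{Op}(P)$ by $O(\epsilon\delta)$.

The coefficients of $\mathcal L$ differ from those of the local uniform flow by at most $C\epsilon\delta$, together with their derivatives. Thus $\mathcal L=\mathrm{Op}(L)+O(\epsilon\delta)$. By Eq. (24), $\mathcal L$ is invertible, with inverse $\mathrm{Op}(L^{-1})+O(\epsilon\delta)$.

Suppose that $\mathbf e_n=\mathbf e(t_n)$ satisfies $\|\mathbf e_n\|_{\mathbb X}\le\epsilon\delta$. The contraction principle then gives a solution on $[t_n,t_n+t_0]$, of norm at most $C(\|\mathbf e_n\|+\epsilon^2\delta^4)$, and

$$\big\|\mathbf e_{n+1}-\mathrm{Op}(\Phi_{t_0})\mathbf e_n\big\|\le C\big(\epsilon\delta\|\mathbf e_n\|+\epsilon^2\delta^4\big). \tag{25}$$

### C. Stability over long times

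By (i) and (ii), as $\delta\to0$ the values of $a$ enter any neighborhood of a compact set $\mathcal K$ on which $h>0$, $\tau_h>0$ and $-12\le Mh^2\le0$. Theorem 1 applies on $\mathcal K$, since a uniform velocity only shifts the frequency.

*The two slow modes.* At $k=0$ the linear problem reduces to $\eta_t=0$ and two heat equations. Zero is a semisimple double eigenvalue, corresponding to changes of $h$ and $q$, and the remaining eigenvalues are negative. For small $k$ there is consequently a smooth spectral projector $\mathsf P(a,k)$ of rank two.

Use the perturbations of depth and flux as coordinates on the range of $\mathsf P$. The laws $h_t+q_x=0$ and $q_t+F_x=0$ show that the generator there is $-ik\mathsf A(a,k)$, with $\mathsf A$ smooth. The matrix $\mathsf A(a,0)$ is the Jacobian of $(q,\ q^2/h+h^2/2-mh)$, whose eigenvalues $u\pm\sqrt{h-m}$ are distinct. Hence

$$\mathsf P=\sum_\pm\mathbf b_\pm\pi_\pm,\qquad \pi_\pm\Phi_t=e^{t\lambda_\pm}\pi_\pm,$$

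with right eigenvectors $\mathbf b_\pm$ and left eigenvectors $\pi_\pm$ that are smooth through $k=0$.

By Eq. (19) and compactness, there is a constant $A$ with $\gamma_\pm+A\alpha>0$ on $\mathcal K$ at $k=0$. Fix $k_0$ so small that this inequality, the decomposition of $\mathsf P$, and $Ak^2<1/2$ hold for $|k|\le k_0$ near $\mathcal K$. Choose cutoffs $\chi_1,\chi,\chi_2$, with values in $[0,1]$ and supports in $|k|<k_0$. Let $\chi_1=1$ near $0$, and let each of the others equal 1 on the support of the preceding one.

*The remaining modes.* The powers of $\Phi_1(1-\chi_1\mathsf P)$ decay exponentially, uniformly for all $k$ and for $a$ near $\mathcal K$. For large $k$ this is shown in the Appendix. For bounded $k$ the operator is compact and continuous in $(a,k)$, and on $\mathcal K$ its spectral radius is less than one by Theorem 1. Now

$$\Phi_j(1-\chi^2\mathsf P)=\big[\Phi_1(1-\chi_1\mathsf P)\big]^j(1-\chi^2\mathsf P).$$

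By the Leibniz rule, each $a$-derivative of this symbol also decays exponentially in $j$. We can thus fix $t_0$ so large that

$$\big\|\mathrm{Op}\big(\Phi_{t_0}(1-\chi^2\mathsf P)\big)\big\|\le\tfrac12 . \tag{26}$$

We adjust $t_0$ by a bounded amount so that it divides $T_0/\epsilon\delta$.

*The bound for the slow modes.* Let $g=e^{t_0\lambda_\pm}$. Since

$$\frac\alpha2+k^2\gamma_\pm=\alpha\Big(\frac12-Ak^2\Big)+k^2(\gamma_\pm+A\alpha),$$

Eq. (19) gives $1-|g|^2=\alpha k^2d_1^2+k^4d_2^2$, with $d_1,d_2$ smooth and positive. By (ii), $\alpha+s\ge0$ for some $s=C\sqrt{\epsilon\delta}$. Completing the square,

$$1-|g|^2=(\alpha+s)(kd_1)^2+\Big(k^2d_2-\frac{sd_1^2}{2d_2}\Big)^2-\frac{s^2d_1^4}{4d_2^2}.$$

The last term is $O(\epsilon\delta)$. Multiply by $\chi_2^2$ and apply Eq. (24) and the adjoint rule. Up to $O(\epsilon\delta)$, the operator $1-\mathrm{Op}(\chi_2g)^*\mathrm{Op}(\chi_2g)$ equals

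$$\mathrm{Op}(1-\chi_2^2)+P_1^*(\alpha+s)P_1+P_2^*P_2,$$

where $P_1=\mathrm{Op}(\chi_2kd_1)$ and $P_2=\mathrm{Op}\big(\chi_2(k^2d_2-sd_1^2/2d_2)\big)$. Each of these three operators is nonnegative. Therefore

$$\|\mathrm{Op}(\chi_2g)\|_{L^2\to L^2}\le1+C\epsilon\delta . \tag{27}$$

It is here that the fourth-order damping of Theorem 1 takes over from the vanishing second-order damping.

*Conclusion.* Put $y_n^\pm=\mathrm{Op}(\chi\pi_\pm)\mathbf e_n$, and let $|y_n|$ be the larger of the two $L^2$ norms. We have

$$\Phi_{t_0}=\Phi_{t_0}(1-\chi^2\mathsf P)+\sum_\pm\big(\chi e^{t_0\lambda_\pm}\mathbf b_\pm\big)(\chi\pi_\pm).$$

Equations (24)–(27) then give

$$|y_{n+1}|\le|y_n|+\mathcal R_n,\qquad \|\mathbf e_{n+1}\|\le\tfrac12\|\mathbf e_n\|+C_1|y_n|+\mathcal R_n,$$

with $\mathcal R_n=C(\epsilon\delta\|\mathbf e_n\|+\epsilon^2\delta^4)$. The quantity $H_n=\max(|y_n|,\|\mathbf e_n\|/2C_1)$ thus obeys

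$$H_{n+1}\le(1+C\epsilon\delta)H_n+C\epsilon^2\delta^4 .$$

For $nt_0\le T_0/\epsilon\delta$ it follows that $\|\mathbf e_n\|\le C(d_0+\epsilon\delta^3)$. For small $\delta$ this is less than $\epsilon\delta$, so the induction continues over the whole interval. The norm of $\mathbb X$ controls the errors in depth and flux uniformly in $x$. Adding the corrections of Sec. V A proves Eq. (20). ∎

### D. Particular cases

Take $d_0=0$. For $\epsilon=1$ and $\rho=\delta^3$, Eqs. (8) describe waves of order-one amplitude with error $O(\delta^3)$, for times of order $1/\delta$.

For $\delta^2\le\epsilon\le\delta$, any family of $O(1)$ solutions of Eqs. (10) is a long wave of accuracy $\epsilon\delta$. So is any such family of solutions of Eq. (12), provided $\delta\alpha_1^2\le C\epsilon$. The error relative to the amplitude is then $O(\delta)$ up to $t=T_0/\epsilon\delta$. This covers three regimes:

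- For $\epsilon=\delta$ the dispersive terms may be dropped. We obtain the corrected strictly dissipative Boussinesq system and the Burgers equation, for times of order $\delta^{-2}$.
- For $\epsilon=\delta^2$ and $M=-12$, we obtain the nondissipative form of Eqs. (10) and the KdV equation, for times of order $\delta^{-3}$.
- For $\epsilon=\delta^2$ and $0\le M+12\le C\delta$, we obtain the full system (10) and the KdV-Burgers equation, on the same time scale.

## VI. FINAL COMMENTS

Three results have been obtained. The first is the system (8), which extends the dissipative Boussinesq system to arbitrary amplitudes. The second is that heating from above produces no linear instability before $M=-12$, whatever the other parameters. The third is the error bound (20), which makes the system and its weakly nonlinear reductions rigorous approximations of the free-boundary problem. It shows in particular that this viscous, heat-conducting layer follows the conservative KdV equation at $M=-12$, on the full KdV time scale.

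Theorem 2 concerns two-dimensional flows with initial data near the reference state, and waves that remain smooth on the long scale. It does not assert that Eqs. (8) are well posed at short wavelengths, and the proof does not need this. For $M>0$ the same proof works on any compact range of depths where $h>m$, $\tau_h>0$ and all modes with $k\ne0$ decay. We have not determined that range. For fixed $M<-12$, modes grow at a rate independent of $\delta$, and the validity of the long-wave description there remains open.

## APPENDIX

We give here the functional estimates used in Sec. V. Every Sobolev norm below includes two additional $x$-derivatives. The notation $H^iH^j$ means $H^i$ in $t\in(0,t_0)$ with values in $H^j$. The trace and interpolation theorems used are the standard ones of Ref. [16].

The space $\mathbb E$ consists of

$$\eta\in H^1H^{3/2}\cap L^2H^{5/2},\quad \psi'\in H^1H^1\cap L^2H^3,\quad \theta'\in H^1L^2\cap L^2H^2,\quad p'\in L^2H^1,$$

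with $\psi'=\theta'=0$ on the bottom. Its time traces $(\eta,\psi',\theta')$ form $\mathbb X=H^2(\mathbb R)\times H^2\times H^1$, with the same bottom conditions.

The space $\mathbb F$ contains the data of the equations. These lie in $L^2L^2$ for the interior equations, in $L^2H^{3/2}$ for the kinematic condition, and in $L^2H^{1/2}$ for the normal stress. For the tangential stresses and the heat flux they lie in $H^{1/4}L^2\cap L^2H^{1/2}$. No compatibility conditions arise at this regularity.

**The nonlinear remainder.** The extension $\mathcal E$ gains half a derivative, so $\mathcal E\eta$ is at least as regular as $\psi'$. In the strip, the equations follow from the substitutions $\partial_z=Z_\zeta^{-1}\partial_\zeta$, $\partial_x\to\partial_x-Z_x\partial_z$ and $\partial_t\to\partial_t-Z_t\partial_z$. Their coefficients are analytic in $\nabla Z,\nabla\psi,\theta$ and the depth.

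The errors in these quantities belong to $C_tH^1$. Because of the additional $x$-derivatives, this is an algebra that multiplies $L^2L^2$. The errors in $\nabla^2Z,\nabla^2\psi,\nabla\theta$ and $Z_t$ belong to $C_tL^2\cap L^2H^1$, so a product of two of them lies in $L^2L^2$. Each interior term is a coefficient times at most two such factors, or a coefficient times one highest derivative, which lies in $L^2L^2$.

On the boundary, the arguments of the coefficients have errors in $H^{3/4}L^2\cap C_tH^{1/2}$. This is an algebra that multiplies both $H^{1/4}L^2\cap L^2H^{1/2}$ and $L^2H^{1/2}$. The stress and flux conditions are affine in $\nabla^2Z,\nabla^2\psi,\nabla\theta$ and $p$. The kinematic condition is linear.

The approximate solution has uniformly bounded derivatives, and its depth is bounded below. Expanding the coefficients in power series, we obtain for small $\mathbf f,\mathbf f'\in\mathbb E$

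$$\|\mathcal Q(\mathbf f)-\mathcal Q(\mathbf f')\|_{\mathbb F}\le C\big(\|\mathbf f\|_{\mathbb E}+\|\mathbf f'\|_{\mathbb E}\big)\|\mathbf f-\mathbf f'\|_{\mathbb E},$$

with $C$ independent of $\delta$.

**The linear problem at a uniform flow.** Replace $\psi'$ by $\psi'-u\mathcal E\eta$, which is Alinhac's good unknown [17], and remove the factor $e^{-ikut}$. Both operations are uniformly bounded on the spaces above. They reduce $L(a,k)$ to the Eulerian linearization at rest with depth $h$.

Take the Laplace transform in time and absorb the hydrostatic term into $p$. Write $\|\cdot\|_j$ for the $H^j(0,h)$ norm with $\partial_x\to ik$, and put $l=(|\lambda|+k^2)^{1/2}$. Let $f$ denote the interior data, $f_1$ the kinematic datum, $f_2$ the normal-stress datum, and $g$ the other boundary data. We claim that

$$\begin{aligned}&|\lambda|\,\|(\mathbf v,\theta)\|+\|(\mathbf v,\theta)\|_2+\|p\|_1+\big(|\lambda|\langle k\rangle^{3/2}+\langle k\rangle^{5/2}\big)|\eta|\\&\qquad\le C\big(\|f\|+\langle k\rangle^{3/2}|f_1|+\langle k\rangle^{1/2}|f_2|+l^{1/2}|g|\big),\end{aligned} \tag{A1}$$

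whenever $\operatorname{Re}\lambda\ge\lambda_1$, or $\operatorname{Re}\lambda\ge0$ and $|k|\ge k_1$. The constants $\lambda_1,k_1$ are large.

First omit the term $W$ in the heat equation and the Marangoni term in the tangential stress. The data $g$ are removed by adding boundary layers of width $1/l$ to $\psi$ and $\theta$. The datum $f_2$ is removed by adding a layer of width $1/\langle k\rangle$ to $p$. These changes respect Eq. (A1), and the estimate for the heat equation is standard.

The Stokes problem is solvable by the Lax-Milgram lemma. With $G=1+\tau_hk^2$ and $\mathcal D$ the viscous dissipation, its solution satisfies

$$\lambda\|\mathbf v\|^2+\mathcal D+G\eta\,\overline{W(h)}=(f,\mathbf v),\qquad W(h)=\lambda\eta-f_1 . \tag{A2}$$

Put $I=\|f\|+\langle k\rangle^{3/2}|f_1|$ and $I'=I+(I\langle k\rangle^{5/2}|\eta|)^{1/2}$. In both ranges of $(\lambda,k)$, Korn's inequality gives $\mathcal D+\operatorname{Re}\lambda\,\|\mathbf v\|^2\ge C^{-1}\|\mathbf v\|_1^2$. The real part of Eq. (A2) therefore yields $\langle k\rangle\|\mathbf v\|_1\le CI'$. The trace inequality gives

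$$|W(h)|+|\lambda\eta|\le C\langle k\rangle^{-3/2}I' .$$

Multiplying Eq. (A2) by $\bar\lambda$ and taking the real part then gives $|\lambda|\|\mathbf v\|\le CI'$.

The vorticity $\Omega=U_z-ikW$ solves $\nu\nabla^2\Omega=\operatorname{curl}(\lambda\mathbf v-f)$, with $\Omega(0)=0$ and $\Omega(h)=-2ikW(h)$. Hence $\|\Omega\|_1\le CI'$, and so $\|\mathbf v\|_2+\|\nabla p\|\le CI'$.

For $|k|\ge1$, the normal stress condition now gives $\langle k\rangle^{5/2}|\eta|\le CI'$. For $|k|<1$, the same bound follows from that on $\lambda\eta$, and the normal stress controls $p(h)$. In both cases $I'\le CI$, which proves Eq. (A1) without the couplings.

Let $N_1$ and $N_2$ be the mechanical and thermal parts of the left side of Eq. (A1). The omitted couplings contribute

$$\|W\|\le Cl^{-2}N_1,\qquad l^{1/2}|k\eta|\le Cl^{-1}N_1,\qquad l^{1/2}|k\theta(h)|\le CN_2 .$$

Solving the heat equation first and the Stokes problem second, we restore them by a Neumann series when $l$ is large. This proves the claim.

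Subtract an extension of the initial value, and extend the data by zero in time, which is allowed in $H^{1/4}$. Equation (A1) and the Paley-Wiener theorem then show that $L(a,k)$ has a uniformly bounded inverse.

For $|k|\ge k_1$ the estimate holds up to the imaginary axis, and hence on $0<t<\infty$. It bounds both $\sup_t\|\Phi_t\mathbf e\|^2$ and $\int_0^\infty\|\Phi_t\mathbf e\|^2dt$ by $C\|\mathbf e\|^2$. By the semigroup property,

$$t\,\|\Phi_t\mathbf e\|^2\le C\int_0^t\|\Phi_s\mathbf e\|^2\,ds . \tag{A3}$$

Thus $\|\Phi_t\|\le Ct^{-1/2}$, and the decay is exponential, uniformly in $|k|\ge k_1$.

For fixed $k$ and $t>0$, Eq. (A3) holds with a constant depending on $t$. The trajectories of a bounded set of data are relatively compact in $L^2(0,t;\mathbb X)$ by the Aubin-Lions lemma. Hence $\Phi_t$ is compact, and its nonzero spectrum consists of the numbers $e^{\lambda t}$ given by the normal modes of Sec. IV.
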